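\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{\textbf{Nonlinear Stability of Accelerating Universes in Higher Dimensional Klein-Gordon-Rastall Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the accelerating scaling solutions of Klein-Gordon-Rastall theory with an exponential potential as solutions of the full field equations, in every dimension $d\geq4$ and without symmetry assumptions. Their stability is decided by the sign of an effective squared sound speed $c_s^2$. If $c_s^2>0$, which holds in an explicit parameter region, small perturbations on a spatial torus exist globally, are future geodesically complete, and become isotropic while the fluid keeps a fixed share of the energy. If $c_s^2<0$, the Cauchy problem is ill-posed in Sobolev spaces. The second case contains every accelerating scaling solution with dust. For homogeneous universes, in a parameter range containing the proposed dark energy models, we find an explicit basin of the late-time attractor and a sharp threshold between eternal expansion and a big crunch. With a positive cosmological constant, de Sitter space is an attractor in that range for every slope of the potential.
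\end{abstract}

\section{Introduction}
\label{sec:intro}

A scalar field with an exponential potential is one of the simplest sources of cosmic acceleration. Together with a perfect fluid it admits \textit{scaling solutions}, on which the two energy densities keep a fixed ratio. In General Relativity (GR) these solutions do not accelerate if the fluid has nonnegative pressure \cite{CLW}. The situation changes in Rastall gravity, where the divergence of the energy-momentum tensor (EMT) of matter is proportional to the gradient of the Ricci scalar \cite{Rastall}.

Widianto, Falah, Suroso, Alatas and Gunara \cite{KGR} coupled Rastall gravity to such a field in $d$ dimensions and called the result Klein-Gordon-Rastall (KGR) theory. For spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) metrics they found a scaling solution, named CP4, which can accelerate. They determined its linear stability within the FLRW class, stated a global existence theorem for that class, and proposed CP4 as a model of both inflation and dark energy. Such an analysis does not show which data reach CP4, or whether CP4 survives inhomogeneous perturbations. We know of no later work that answers either question. It is known that the Rastall equations are Einstein equations with a redefined source \cite{Visser}, and that the redefinition changes the sound speed of a fluid and can cause linear instabilities \cite{Batista,Golovnev}.

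Much more is known in GR. Alho, Lim and Uggla \cite{ALU} determined the global FLRW dynamics of a fluid and an exponential potential. Without symmetry, Ringstr\"om \cite{Ringstrom} proved the future stability of power-law inflation with no fluid, after the analytic constructions of Heinzle and Rendall \cite{HR}. Recent work also treats decelerated expansion \cite{Bernhardt,BFW}. With a positive cosmological constant and $d=4$, FLRW fluids are future stable for $0<c_s^2\leq1/3$ \cite{RS,Speck,Oliynyk}, and there is numerical evidence of instability above $1/3$ \cite{BMO}. In the accelerating universes of these works the fluid is absent or becomes negligible. At CP4 it remains of leading order, and its effective pressure depends on the gradient of the scalar field.

In this paper we determine the nonlinear stability, without symmetry, of every accelerating CP4 solution with positive matter density and $c_s^2\neq0$. It is future stable when $c_s^2>0$, with no upper bound on $c_s^2$, and the Cauchy problem around it is ill-posed when $c_s^2<0$ (Theorem \ref{thm:main}). We also obtain a sharp global existence criterion for FLRW solutions (Theorem \ref{thm:flrw}). It shows that the existence theorem of \cite{KGR} cannot hold for arbitrary data, even among solutions with positive matter density.

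Several tools come from earlier work. The scalar field was used as a time coordinate in \cite{AMV,BO}. We let a high-order energy grow and recover low-order control by interpolation, as is done near the big bang in \cite{FRS}. Our Dulac function is adapted from \cite{ALU}, and the ill-posedness mechanism is that of Hadamard (see \cite{Metivier}).

Section \ref{sec:theory} presents the field equations and their scaling solutions. Sections \ref{sec:zero} and \ref{sec:nonzero} treat the global FLRW dynamics for $\Lambda=0$ and $\Lambda\neq0$. Section \ref{sec:pde} proves the main theorem. We discuss the cosmological consequences in Section \ref{sec:model} and conclude in Section \ref{sec:conclusion}. Appendix \ref{app:A} contains the algebra for CP4, and Appendix \ref{app:B} contains the hyperbolic reduction.

\section{Field Equations and Scaling Solutions in KGR Theory}
\label{sec:theory}

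We set the gravitational coupling to one and write $n=d-1\geq3$. The KGR equations are
\begin{equation}\label{eq:kgr}
G_{\mu\nu}+\gamma Rg_{\mu\nu}=T^{(\mathrm m)}_{\mu\nu}+T^{(\phi)}_{\mu\nu}-\Lambda g_{\mu\nu},\qquad \Box_g\phi=V'(\phi).
\end{equation}
Here $T^{(\mathrm m)}$ describes a perfect fluid with velocity $u$ and pressure $w\rho_{\mathrm m}$, where $w>-1$. The tensor $T^{(\phi)}$ is the canonical scalar EMT, and $V=V_0e^{-\lambda_V\phi}$ with $V_0,\lambda_V>0$. Define
\begin{equation}
K=1-\frac{2\gamma d}{d-2},\qquad D=1-\frac{2\gamma n(1+w)}{d-2},\qquad B=K-2\gamma .
\end{equation}
We exclude the degenerate cases $K=0$ and $D=0$, and put
\begin{equation}\label{eq:cs}
\alpha=\frac{(1+w)K}{D},\qquad c_s^2=\alpha-1=\frac1D\Big[w-\frac{2\gamma(1+w)}{d-2}\Big].
\end{equation}
We will often use $D-K=2\gamma(1-nw)/(d-2)$.

The trace of \eqref{eq:kgr} gives $\gamma R=(D/K-1)\rho_{\mathrm m}+S$, where
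\[
S=\frac{\gamma}{K}\Big[g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\frac{2d}{d-2}(V+\Lambda)\Big].
\]
With $m=(1+w)\rho_{\mathrm m}$, the first equation in \eqref{eq:kgr} is therefore equivalent to
\begin{equation}\label{eq:einstein}
G_{\mu\nu}=T^{(\phi)}_{\mu\nu}-\Lambda g_{\mu\nu}+\Theta_{\mu\nu},\qquad
\Theta_{\mu\nu}=mu_\mu u_\nu+\Big(\frac{c_s^2}{\alpha}m-S\Big)g_{\mu\nu}.
\end{equation}
The fluid equations are $\nabla^\mu\Theta_{\mu\nu}=0$.

For a flat FLRW metric with scale factor $a$ and Hubble parameter $H$ we obtain
\begin{equation}\label{eq:friedmann}
D\rho_{\mathrm m}=\tfrac12Kn(n-1)H^2-\tfrac12B\dot\phi^2-V-\Lambda,\qquad (n-1)\dot H=-m-\dot\phi^2 .
\end{equation}
Introduce
\begin{gather*}
h=\tfrac12nH,\qquad \psi=\tfrac12\lambda_V\dot\phi,\qquad W=\tfrac12\lambda_V^2V,\qquad W_\Lambda=\tfrac12\lambda_V^2\Lambda,\\
\bar\lambda^2=\frac{n-1}{n}\lambda_V^2,\qquad \beta=\frac{1-w}{D\bar\lambda^2},\qquad \chi=\frac{1+w}{D\bar\lambda^2}.
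\end{gather*}
Eliminating $\rho_{\mathrm m}$ leaves
\begin{equation}\label{eq:ode}
\dot h=-\alpha h^2-\beta\psi^2+\chi(W+W_\Lambda),\qquad \dot\psi=-2h\psi+W,\qquad \dot W=-2\psi W .
\end{equation}

Except in Section \ref{sec:nonzero}, we take $\Lambda=0$. While $h>0$, set $X=\psi/h$ and $Y=W/h^2$. These are $\bar\lambda x_\phi$ and $\bar\lambda^2x_V^2$ in the notation of \cite{KGR}. With a prime denoting the derivative in $\tau=\frac n2\ln a$,
\begin{equation}\label{eq:XY}
X'=(Q-2)X+Y,\qquad Y'=2(Q-X)Y,\qquad Q=-\frac{\dot h}{h^2}=\alpha+\beta X^2-\chi Y .
\end{equation}
The critical points on $Y=0$ are CP1 at the origin, and CP2 and CP3 at $X=\pm\sqrt{(2-\alpha)/\beta}$. The point CP4 is $(X,Y)=(\A,\A(2-\A))$, where $0<\A<2$ and
\begin{equation}\label{eq:P}
P(\A)\equiv(\beta+\chi)\A^2-(1+2\chi)\A+\alpha=0 .
\end{equation}
The corresponding spacetime is
\begin{equation}\label{eq:background}
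a=t^{\ell},\qquad \ell=\frac{2}{n\A},\qquad \phi=\phi_0+\frac{2}{\lambda_V}\ln t,\qquad m=\frac{m_0}{t^2},
\end{equation}
and its density parameter $\Omega_{\mathrm m}=2\rho_{\mathrm m}/[n(n-1)H^2]$ is constant. We call \eqref{eq:background} an \textit{accelerating scaling solution} if $\ell>1$ and $m_0>0$. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:sink}
If an accelerating scaling solution has $c_s^2\geq0$, then $\gamma,D,w>0$ and it is a hyperbolic sink of \eqref{eq:XY}. An accelerating scaling solution with $c_s^2>0$ exists if and only if
\begin{equation}\label{eq:region}
w>0,\qquad 0<\gamma<\frac{d-2}{2(1+w)}\min\Big\{w,\frac1n\Big\},\qquad
\lambda_V^2<\frac{4[n(1+w)-2]}{(n-1)D(n\alpha-2)},
\end{equation}
and it is then unique.
\end{lemma}

\section{Global Dynamical Analysis: $\Lambda=0$ Case}
\label{sec:zero}

In this section and the next we assume
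\begin{equation}\label{eq:range}
-1<w<\frac1n,\qquad 0<\gamma<\frac{d-2}{2d}.
\end{equation}
This range contains all the late-time examples of \cite{KGR}. It implies $0<K<D$, $0<\alpha<1+w<2$, $\beta>0$, $\chi>0$ and
\[
\delta\equiv2\chi-\alpha(\beta+\chi)=(\beta+\chi)(1+w-\alpha)>0 .
\]
Since $P(0)>0$ and $P(\alpha)=-\alpha\delta<0$, the roots of $P$ satisfy $0<\A_-<\alpha<\A_+$. By \eqref{eq:trdet}, the point CP4$_-$ belonging to $\A_-$ is a hyperbolic sink. The point CP4$_+$ exists when $\A_+<2$.

To follow solutions through $H=0$, let $E=\psi^2+W$, so that $\dot E=-4h\psi^2$. Put $z=\psi/\sqrt E$, $y=h/\sqrt E$ and $d\tilde\tau=\sqrt E\,dt$. Then \eqref{eq:ode} gives
\begin{equation}\label{eq:zy}
\frac{dz}{d\tilde\tau}=(1-z^2)(1-2yz),\qquad
\frac{dy}{d\tilde\tau}=\alpha(y_2^2-y^2)+2z^2(y^2-y_1^2),
\end{equation}
where $y_1=(D\bar\lambda^2)^{-1/2}<y_2=(K\bar\lambda^2)^{-1/2}$. Note that $y^{-2}=X^2+Y$.

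\begin{lemma}\label{lem:basin}
A solution with $y\geq y_1$ at some time converges to CP4$_-$. In the variables of \cite{KGR}, this condition is $H>0$ and $x_\phi^2+x_V^2\leq D$.
\end{lemma}

\begin{proof}
On the band $y_1\leq y\leq y_2$ we have $dy/d\tilde\tau\geq0$. Equality holds only at $(0,y_2)$, which is not a critical point. Hence the orbit reaches $y\geq y_2$. This is the set where $\Phi\equiv\alpha-\chi(X^2+Y)\geq0$, and \eqref{eq:XY} gives
\[
\Phi'=2(Q-\alpha)\Phi+2\delta X^2 .
\]
So the compact convex set $\mathcal D=\{\Phi\geq0,\ Y\geq0\}$ is forward invariant. Since $X'=Y$ on $X=0$, orbits in $\mathcal D$ with $Y>0$ enter its interior at once and stay there. At a critical point $(\alpha-Q)\Phi=\delta X^2$, so the only critical points in $\mathcal D$ are CP1 and CP4$_-$.

Let $\mathcal V$ be the vector field \eqref{eq:XY}. Its divergence is $5Q-2X-2-2\alpha$. In the interior of $\mathcal D$ we therefore have
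\[
\operatorname{div}\big(Y^{-1}\Phi^{-3/2}\mathcal V\big)=Y^{-1}\Phi^{-3/2}\Big(\alpha-2-\frac{3\delta X^2}{\Phi}\Big)<0 ,
\]
and Dulac's criterion excludes periodic orbits in $\mathcal D$.

CP1 is a hyperbolic saddle whose stable manifold is the open segment of $Y=0$ between CP3 and CP2. Our orbit has $Y>0$, so it does not converge to CP1. If its $\omega$-limit set contained CP1, the Butler-McGehee lemma \cite{SW} would put a second point of that segment in the limit set. The backward orbit of that point leaves $\mathcal D$, which contradicts the invariance of the limit set. By the Poincar\'e-Bendixson theorem the limit set contains the sink CP4$_-$, and hence equals it.
\end{proof}

\begin{lemma}\label{lem:crunch}
Suppose that an expanding solution reaches $h=0$ with $\psi>0$. Then afterwards $h<0$, $\psi$ increases, $W$ decreases, and $H\to-\infty$ in finite time.
\end{lemma}

\begin{proof}
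Write $\dot h=-\alpha h^2-\Xi$ with $\Xi=\beta\psi^2-\chi W$. At the turning point $\Xi\geq0$. Whenever $h\leq0$ and $\psi>0$ we have $\dot\psi>0$ and $\dot W<0$, so $\dot\Xi>0$. It follows that $h$ becomes negative and then obeys $\dot h<-\alpha h^2$. The lifespan is therefore finite. If $h$ stayed bounded, so would $E$, and the solution could be continued. Thus $h\to-\infty$.
\end{proof}

Now consider data with $0\leq z<1$ and $y>0$. Since $dz/d\tilde\tau=1$ on $z=0$, the orbit has $z>0$ at all later times. We call it of type (a) if it reaches $y\geq y_1$, of type (c) if it reaches $y=0$, and of type (b) otherwise. The two lemmas show that these types are exclusive. Types (a) and (c) are open, because such orbits enter $y>y_1$ and $y<0$ respectively. Let CP$_*$ denote CP4$_+$ if $\A_+<2$, and CP2 otherwise.

\begin{lemma}\label{lem:order}
An orbit of type (b) converges to CP$_*$. If $(z,y^-)$ is not of type (c) and $y^+>y^-$, then $(z,y^+)$ is of type (a).
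\end{lemma}

\begin{proof}
We use the standard argument for competitive planar systems \cite{SW}. On the rectangle $\mathcal R=[0,1]\times[0,y_1]$, the off-diagonal entries of the Jacobian of \eqref{eq:zy} are $-2z(1-z^2)\leq0$ and $4z(y^2-y_1^2)\leq0$. A linear system with these signs preserves each of the two closed quadrants in which the components have opposite signs. This applies to the velocity of an orbit in $\mathcal R$. By the mean value theorem it also applies to the difference of two orbits in $\mathcal R$.

The velocity of a type (b) orbit either enters one of these quadrants or stays in one of the other two. In both cases $z$ and $y$ are eventually monotone, so the orbit converges to a critical point in $\mathcal R$. There is none on $y=0$, so the limit is CP2 or CP4$_+$. The eigenvalues at CP2 are $2\beta X^2$ and $2(2-X)$. If $\A_+<2$, then $P(2)=4\beta+\alpha-2>0$, so $X<2$ at CP2 and CP2 is a source. This proves the first claim.

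For the second claim we may assume $y^+<y_1$. Let $(\Delta z,\Delta y)$ be the upper orbit minus the lower one. While both lie in $\mathcal R$, we have $\Delta z\leq0$ and $d\Delta y/d\tilde\tau\geq p\,\Delta y$, where $p$ is the average of $2y(2z^2-\alpha)$ over the segment joining them. In particular $\Delta y>0$. If the upper orbit were not of type (a), both would stay in $\mathcal R$ and converge to CP$_*$. At that point $2z^2=\min\{\A_+,2\}>\alpha$. So $p$ would eventually be positive, contradicting $\Delta y\to0$.
\end{proof}

These lemmas give the sharp form of global existence for FLRW solutions.

\begin{theorem}\label{thm:flrw}
Assume \eqref{eq:range} and $\Lambda=0$. There is a function $y_c:[0,1)\to[0,y_1)$ such that initial data with $H>0$ and $\dot\phi\geq0$ evolve as follows.
\begin{itemize}
\item If $y>y_c(z)$, the solution expands for all future time and converges to CP4$_-$.
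\item If $y=y_c(z)$, it expands for all future time and converges to CP$_*$.
\item If $y<y_c(z)$, it recollapses and $H\to-\infty$ in finite time.
\end{itemize}
The last case contains a nonempty open set of data with $\rho_{\mathrm m}>0$. If $\gamma>(d-2)/(4n)$, it contains a nonempty open set of solutions on which $\rho_{\mathrm m}>0$ up to the singularity.
\end{theorem}

\begin{proof}
Let $y_c(z)$ be the infimum of the $y>0$ for which $(z,y)$ is of type (a). By Lemma \ref{lem:order}, all larger $y$ are of type (a) and all smaller $y>0$ are of type (c). If $y_c>0$, openness shows that $(z,y_c)$ is of type (b). For types (a) and (b), $Q$ has a positive limit. Hence $h$ eventually decreases and $t=\int d\tau/h\to\infty$.

On the line $z=1$ we have $dy/d\tilde\tau=(2-\alpha)y^2-\beta$. Orbits on this line that start below CP2 cross $y=0$ transversally. Nearby orbits with $z<1$ do the same, with $z$ staying close to $1$. Since $\Omega_{\mathrm m}=4\gamma/(1-w)>0$ at CP2, some of them start with $\rho_{\mathrm m}>0$. If $\gamma>(d-2)/(4n)$, then $B<0$, and \eqref{eq:friedmann} gives $\rho_{\mathrm m}>0$ whenever $W<|B|\psi^2$. This inequality holds until the turning point because $z$ is close to $1$, and afterwards by Lemma \ref{lem:crunch}.
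\end{proof}

The a priori bound in Section 5 of \cite{KGR} assumes that $\rho_{\mathrm m}\geq0$ is preserved, and for $B<0$ even this assumption does not bound $x_\phi$. The recollapsing solutions, on which $x_\phi$ diverges after finitely many e-folds, escape that argument.

\section{Global Dynamical Analysis: $\Lambda\neq0$ Case}
\label{sec:nonzero}

With a cosmological constant, define $F=\alpha h^2-\chi(E+W_\Lambda)$. The condition $F\geq0$ means $\dot\phi^2+2V+2\Lambda\leq Kn(n-1)H^2$. From \eqref{eq:ode},
\begin{equation}
\dot F=-2\alpha hF+2\delta h\psi^2,\qquad \dot h=-F-(\beta+\chi)\psi^2,\qquad \dot E=-4h\psi^2 .
\end{equation}
Take data with $h>0$ and $F\geq0$. While $h>0$, we have $F\geq0$, and $h$ and $E$ do not increase.

Suppose that $h$ never vanishes. Then the solution is bounded, so it is global and has bounded derivatives. The equation for $h$ shows that $F$ and $\psi^2$ are integrable, so both tend to zero. Since $\ddot\psi$ is bounded, $\dot\psi\to0$ as well, and hence $W\to0$. We conclude that $\alpha h^2\to\chi W_\Lambda$. This is impossible for $\Lambda<0$. For $\Lambda>0$, the inequality $F\geq0$ gives $\alpha h^2\geq\chi W_\Lambda$, so $h$ indeed never vanishes. We have proved the following.

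\begin{theorem}\label{thm:lambda}
Assume \eqref{eq:range}, and take FLRW data with $H>0$ and $F\geq0$. If $\Lambda>0$, the solution is global to the future, $\dot\phi\to0$, $V\to0$ and $H^2\to2\Lambda/[n(n-1)K]$. If $\Lambda<0$, then $H$ vanishes in finite time.
\end{theorem}

Thus the restriction to $\lambda_V=0$ in \cite{KGR} is not needed for an accelerating late-time attractor when $\Lambda>0$.

\section{Local-Global Existence Without Symmetry}
\label{sec:pde}

We now drop \eqref{eq:range} and all symmetry assumptions. Fix an accelerating scaling solution with $c_s^2\neq0$ on a torus $\mathbb T^n=(\mathbb R/L\mathbb Z)^n$. Constants may depend on this solution and on $L$, but not on the initial time $s_0\geq0$.

Put $\sigma=\ell-1>0$. We use the scalar field to define a time $s$, which equals $\ln t$ on the background, and set $a=e^{\ell s}$ and $x^0=-e^{-\sigma s}/\sigma$. A general solution near the background is written as
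\begin{equation}\label{eq:ansatz}
\begin{gathered}
\phi=\phi_0+2s/\lambda_V,\qquad m=m_0e^{-2s+\alpha\theta},\qquad u^i=v^i/a,\qquad g=a^2\tilde g,\\
\tilde g=-N^2(dx^0)^2+q_{ij}(dx^i+b^idx^0)(dx^j+b^jdx^0).
\end{gathered}
\end{equation}
The spatial coordinates are fixed by $\Box_gx^i=0$. This condition and the Klein-Gordon equation together read
\begin{equation}\label{eq:gauge}
\mathcal C^\mu\equiv g^{\kappa\lambda}\Gamma^\mu_{\kappa\lambda}-\delta^\mu_0\,\frac{g^{00}\partial_0^2\phi-V'}{\partial_0\phi}=0 .
\end{equation}
Let $e_\mu=e^{-\sigma s}\partial_\mu$, so that $e_0=\partial_s$, and let $\eta$ be the Minkowski metric. Our unknown is
\[
U=\big(\tilde g_{\mu\nu}-\eta_{\mu\nu},\ e_\lambda\tilde g_{\mu\nu},\ \theta,\ v^i\big),
\]
which vanishes on the background.

Smooth data $U(s_0)$ of this form are called \textit{admissible} if they satisfy \eqref{eq:gauge} and the Hamiltonian and momentum constraints of \eqref{eq:einstein}. Condition \eqref{eq:gauge} only determines the initial values of $\partial_sN$ and $\partial_sb^i$. Placing the data on a level set of $\phi$ is also a choice of gauge, since any solution close enough to the background on a time slab contains such a spacelike slice. The next lemma is proved in Appendix \ref{app:B}.

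\begin{lemma}\label{lem:local}
There are smooth functions $\mathcal B^i(U)$ and $\mathcal G(U)$ on a ball $|U|\leq r_0$, with $\mathcal G(0)=0$, such that KGR solutions in this gauge satisfy
\begin{equation}\label{eq:system}
\partial_sU+e^{-\sigma s}\mathcal B^i(U)\,\partial_iU=\mathcal G(U).
\end{equation}
The matrices $\mathcal B^i(0)$ are block diagonal. Their metric block is symmetric, and their fluid block gives the principal parts
\begin{equation}\label{eq:acoustic}
\partial_s\theta+e_iv^i,\qquad \partial_sv^i+c_s^2\,e_i\theta .
\end{equation}
If $c_s^2>0$, there is a smooth symmetric positive definite $\mathcal H(U)$ for which all $\mathcal H\mathcal B^i$ are symmetric. Admissible data with $|U|<r_0$ then have a unique local smooth solution, which solves \eqref{eq:kgr}. It continues as long as $\|U\|_{C^1}$ is bounded and $|U|$ stays away from $r_0$.
\end{lemma}

We shrink $r_0$ when necessary. The size of the spatial gradients is measured by
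\[
\E(s)=e^{-\sigma s}\|\partial_xU(s)\|_{L^\infty}.
\]
For $c_s^2>0$, define the energy $\mathsf E_k$ by $\mathsf E_k^2=\sum_{|I|\leq k}\int_{\mathbb T^n}\partial^IU\cdot\mathcal H(U)\,\partial^IU$. It is equivalent to $\|U\|_{H^k}$.

\begin{lemma}\label{lem:high}
Let $c_s^2>0$ and $|U|\leq r_0$. There are constants $C_k$, and a constant $C_*$ independent of $k$, such that
\[
\partial_s\mathsf E_k\leq\big[C_*+C_k(\|U\|_{L^\infty}+\E)\big]\mathsf E_k .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:system} gives $(\partial_s+\mathcal B^ie_i)\partial^IU=\mathcal G'(0)\partial^IU+\mathcal R_I$, where
\[
\mathcal R_I=\partial^I\big(\mathcal G(U)-\mathcal G'(0)U\big)-e^{-\sigma s}[\partial^I,\mathcal B^i(U)]\partial_iU .
\]
The Moser product, composition and commutator inequalities \cite[Ch.~13]{Taylor} bound the $L^2$ norms of these two terms by $C_k\|U\|_{L^\infty}\|U\|_{H^k}$ and $C_k\E\|U\|_{H^k}$ respectively. By \eqref{eq:system} we also have $|\partial_s\mathcal H|+|e_i(\mathcal H\mathcal B^i)|\leq C(|U|+\E)$. Multiply by $\mathcal H\partial^IU$, integrate by parts and sum over $I$. The only remaining term is the one containing $\mathcal G'(0)$, so we can take $C_*=\sup_{|U|\leq r_0}\|\mathcal H^{1/2}\mathcal G'(0)\mathcal H^{-1/2}\|$.
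\end{proof}

Lemma \ref{lem:high} allows growth. Decay comes from the geometric equations, which reduce at each spatial point to a perturbation of \eqref{eq:XY}. The unit normal to the slices is $e_\perp=N^{-1}e^{-s}(\partial_s-b^ie_i)$. Let $\K^i{}_j$ be the second fundamental form, with positive sign for expansion. We extend the homogeneous variables by
\[
h=\tfrac12\operatorname{tr}\K,\qquad \psi=\tfrac12\lambda_Ve_\perp\phi=\frac{e^{-s}}{N},\qquad X=\frac\psi h,\qquad Y=\frac W{h^2},
\]
where $W=(2-\A)\A^{-1}e^{-2s}$. Let $\Sigma$ be the trace-free part of $e^s\K^i{}_j$, and put
\[
Z=\big(X-\A,\ Y-\A(2-\A),\ \Sigma,\ b\big).
\]
This is a smooth function of $U$ that vanishes at $U=0$.

\begin{lemma}\label{lem:low}
Let $c_s^2>0$. There is $\omega\in(0,\sigma/2)$ such that every KGR solution with $|U|\leq r_0$ on $[s_0,s]$ satisfies
\begin{align}
\|Z(s)\|_{L^\infty}&\leq Ce^{-\omega(s-s_0)}\|U(s_0)\|_{L^\infty}+C\int_{s_0}^se^{-\omega(s-s')}\E(s')\,ds',\label{eq:Z}\\
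\|U(s)\|_{L^\infty}&\leq C\Big(\|U(s_0)\|_{L^\infty}+\E(s)+\int_{s_0}^s\E(s')\,ds'\Big).\label{eq:Ulow}
\end{align}
Every component of $U$ other than $q_{ij}-\delta_{ij}$ is $O(|Z|+\E)$.
\end{lemma}

\begin{proof}
Bars refer to the induced metric $a^2q$, and $\mathcal L$ is the Lie derivative along $b^ie_i$. The Gauss, Codazzi and evolution equations are
\begin{align}
2G(e_\perp,e_\perp)&=\bar R+(\operatorname{tr}\K)^2-|\K|^2,\label{eq:gauss}\\
m\,g(u,e_\perp)\,g(u,\partial_i)&=\bar\nabla_j\K^j{}_i-\bar\nabla_i\operatorname{tr}\K,\label{eq:codazzi}\\
\psi(\partial_s-\mathcal L)\K^i{}_j&=-2h\K^i{}_j+R^i{}_j-\bar R^i{}_j+N^{-1}\bar\nabla^i\bar\nabla_jN.\label{eq:evol}
\end{align}
Here $R^i{}_j$ is the spatial projection of the spacetime Ricci tensor. In \eqref{eq:codazzi} we used \eqref{eq:einstein} and $\partial_i\phi=0$.

Since $e^s\K^i{}_j$ is a smooth function of $U$, every term of $\bar R^i{}_j$, $\bar\nabla^i\bar\nabla_jN$, $\mathcal L\K^i{}_j$ and $a^{-1}\bar\nabla_l\K^i{}_j$ is $e^{-2s}$ times a smooth function of $U$ times a component of $e_iU$. All these quantities are therefore $e^{-2s}O(\E)$. Because $m_0>0$, equation \eqref{eq:codazzi} then shows that the part $u^\top$ of $u$ tangent to the slice obeys
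\begin{equation}\label{eq:tilt}
|u^\top|_g=O(\E).
\end{equation}

It follows that \eqref{eq:gauss} and the trace of \eqref{eq:evol} reproduce \eqref{eq:friedmann}, with $e_\perp$ in place of $d/dt$, up to errors $e^{-2s}O(|\Sigma|^2+\E)$. The Klein-Gordon equation is exactly $e_\perp\psi=-2h\psi+W$, and also $e_\perp W=-2\psi W$. Repeating the derivation of \eqref{eq:XY}, whose vector field we denote by $\mathcal V$, gives
\begin{equation}\label{eq:XYpert}
\partial_s(X,Y)=X^{-1}\mathcal V(X,Y)+O(|\Sigma|^2+\E).
\end{equation}
By \eqref{eq:einstein}, the trace-free part of $R^i{}_j$ is that of $m\,u^\top\otimes u^\top$. So \eqref{eq:evol} and \eqref{eq:tilt} give
\[
\partial_s\Sigma=(1-2/X)\Sigma+O(\E).
\]
The condition $\Box_gx^i=0$ reads $\partial_\mu(a^{n-1}N\sqrt{\det q}\,\tilde g^{\mu i})=0$, where $\tilde g^{0i}=b^i/N^2$. Hence
\begin{equation}\label{eq:shift}
\partial_sb=-(n-1)\ell\,b+O(|U||b|+\E).
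\end{equation}

Together these equations say that $\partial_sZ=\mathcal MZ+O(|U||Z|+\E)$. The constant matrix $\mathcal M$ has diagonal blocks $\A^{-1}J$, $1-2/\A$ and $-(n-1)\ell$, where $J$ is the Jacobian of \eqref{eq:XY} at CP4. By Lemma \ref{lem:sink}, all eigenvalues of $\mathcal M$ have negative real part. Choose an inner product and $\omega\in(0,\sigma/2)$ with $\langle\mathcal MZ,Z\rangle\leq-2\omega\langle Z,Z\rangle$. For small $r_0$ the term $O(|U||Z|)$ is absorbed, and integration at fixed $x$ gives \eqref{eq:Z}.

It remains to recover $U$ from $Z$. We have $N^2=\A Y/[(2-\A)X^2]$. So $N-1$ is $O(|Z|)$, and $\partial_sN$ is $O(|Z|+\E)$ by \eqref{eq:XYpert}. The latter bound also holds for $\partial_sb$ by \eqref{eq:shift}, for $\theta$ by \eqref{eq:gauss}, for $v$ by \eqref{eq:tilt}, and for $e_i\tilde g$ by the definition of $\E$. Finally, the definition of $\K$ gives
\begin{equation}\label{eq:q}
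\partial_sq_{ij}=2\Big(\frac{2}{nX}-\ell\Big)q_{ij}+2Nq_{il}\Sigma^l{}_j+O(\E)=O(|Z|+\E),
\end{equation}
because $\ell=2/(n\A)$. This proves the last assertion. Integrating \eqref{eq:q} and using \eqref{eq:Z} gives \eqref{eq:Ulow}.
\end{proof}

For $c_s^2<0$ the block \eqref{eq:acoustic} is elliptic. The next lemma shows that its growing mode is excited by data satisfying the full nonlinear constraints.

\begin{lemma}\label{lem:ill}
Let $c_s^2<0$ and $T>0$. There are $c,c'>0$ with the following property. For each large $\xi\in(2\pi/L)\mathbb N$, put $\epsilon=e^{-c\xi}$. There are admissible data with $\|U(s_0)\|_{H^k}\leq C_k\xi^k\epsilon$ for all $k$, such that any $C^1$ solution of \eqref{eq:system} on $[s_0,s_0+T]$ with these data has $\sup_s\|U(s)\|_{C^1}\geq c'\sqrt\epsilon$. Here the constants may depend on $s_0$ and $T$.
\end{lemma}

\begin{proof}
After translating $s$ and rescaling the torus, we may take $s_0=0$. Choose $q_{ij}=\delta_{ij}$, $N=1$, $b=v=0$ and
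\[
\K^i{}_j=\ell\delta^i_j+\epsilon\cos(\xi x^1)\,\delta^i_1\delta^1_j,\qquad m=m_0+\alpha(n-1)\ell\,\epsilon\cos(\xi x^1).
\]
These solve \eqref{eq:gauss} and \eqref{eq:codazzi} exactly, and \eqref{eq:gauge} determines the remaining data. Then $U(0)$ is a fixed smooth function of $\epsilon\cos(\xi x^1)$ that vanishes at zero. This gives the $H^k$ bound, and also $|U(0)|\leq C\epsilon$ uniformly in $\xi$.

Let $\varkappa=\sup_s\|U(s)\|_{C^1}$, which we may assume to be small. Let $\hat U$ be the Fourier coefficient of $e^{i\xi x^1}$. By \eqref{eq:system},
\[
\partial_s\hat U=\big(-i\xi e^{-\sigma s}\mathcal B^1(0)+\mathcal G'(0)\big)\hat U+O(\varkappa^2).
\]
The matrix $-i\mathcal B^1(0)$ is anti-Hermitian on the metric block. On the fluid block it multiplies $\hat U_\pm=|c_s|\hat\theta\mp i\hat v^1$ by $\pm|c_s|$ and annihilates $\hat v^2,\dots,\hat v^n$. Collect all components except $\hat U_+$ in $\hat U_r$, and put $\sigma_1=|c_s|e^{-\sigma T}$. For almost every $s$,
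\begin{align*}
\partial_s|\hat U_+|&\geq\sigma_1\xi|\hat U_+|-C_1\big(|\hat U_+|+|\hat U_r|+\varkappa^2\big),\\
\partial_s|\hat U_r|&\leq C_1\big(|\hat U_+|+|\hat U_r|+\varkappa^2\big),
\end{align*}
with $C_1$ independent of $\xi$.

Since $\theta(0)=(n-1)\ell m_0^{-1}\epsilon\cos(\xi x^1)+O(\epsilon^2)$, there are $c_1>0$ and $\varrho\in(0,1]$, independent of $\xi$, with $|\hat U_+(0)|\geq4c_1\epsilon$ and $\varrho|\hat U_r(0)|\leq c_1\epsilon$. Put $\Delta=|\hat U_+|-\varrho(|\hat U_r|+\varkappa^2)$. Once $\sigma_1\xi\varrho\geq4C_1$, the two inequalities give $\partial_s\Delta\geq\frac12\sigma_1\xi\Delta$.

Take $c=\sigma_1T/2$ and suppose that $\varkappa^2\leq c_1\epsilon$. Then $\Delta(0)\geq2c_1\epsilon$, so $\Delta(T)\geq2c_1$. But $\Delta(T)\leq C\varkappa\leq C\sqrt{c_1\epsilon}$, which is a contradiction for large $\xi$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
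Consider an accelerating scaling solution of KGR theory on $\mathbb T^n$, with $n\geq3$.
\begin{enumerate}
\item[(i)] Suppose $c_s^2>0$, which is the case exactly in the region \eqref{eq:region}. There are an integer $k$ and constants $\epsilon_0,\omega,C>0$ with the following property. For any $s_0\geq0$, admissible data with $\epsilon=\|U(s_0)\|_{H^k}\leq\epsilon_0$ generate a smooth solution of \eqref{eq:kgr} on $[s_0,\infty)\times\mathbb T^n$, unique in the gauge \eqref{eq:ansatz}, \eqref{eq:gauge}. This solution is future causally geodesically complete and satisfies
\begin{equation}\label{eq:stab}
\|U(s)\|_{L^\infty}+e^{-\sigma(s-s_0)/2}\|\partial_xU(s)\|_{L^\infty}\leq C\epsilon .
\end{equation}
Moreover, there is a continuous metric $q^\infty$ on $\mathbb T^n$ such that
\begin{equation}\label{eq:decay}
|N-1|+|b|+|\theta|+|v|+|e^s\K^i{}_j-\ell\delta^i_j|+|q-q^\infty|\leq C\epsilon\,e^{-\omega(s-s_0)}.
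\end{equation}
\item[(ii)] Suppose $c_s^2<0$. Then the Cauchy problem in this gauge is ill-posed in the following sense. There are no $s_0$, $k$, $T>0$, $p>1/2$ and $C$ such that all admissible data that are sufficiently small in $H^k$ have a solution on $[s_0,s_0+T]$ with $\sup_s\|U(s)\|_{C^1}\leq C\|U(s_0)\|_{H^k}^p$. In particular, \eqref{eq:stab} fails on arbitrarily short time intervals, for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from Lemma \ref{lem:ill}, since $\sqrt\epsilon/(\xi^k\epsilon)^p\to\infty$ as $\xi\to\infty$.

For (i), choose $k>n/2+1$ so large that $\vartheta=(k-n/2)^{-1}$ satisfies $\vartheta(C_*+1)\leq\sigma/2$. This is possible because $C_*$ does not depend on $k$. Let $r=\min\{r_0,1/C_k\}$, and let $[s_0,s_1)$ be the maximal interval on which the solution exists and $\|U\|_{L^\infty}+\E<r$. On this interval Lemma \ref{lem:high} gives
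\[
\|U(s)\|_{H^k}\leq C\epsilon\,e^{(C_*+1)(s-s_0)}.
\]
Let $M(s)=\sup_{[s_0,s]}\|U\|_{L^\infty}$. The Gagliardo-Nirenberg inequality $\|\partial_xU\|_{L^\infty}\leq C\|U\|_{L^\infty}^{1-\vartheta}\|U\|_{H^k}^\vartheta$ yields
\[
\|\partial_xU(s)\|_{L^\infty}\leq CM^{1-\vartheta}\epsilon^\vartheta e^{\sigma(s-s_0)/2},\qquad
\E(s)\leq CM^{1-\vartheta}\epsilon^\vartheta e^{-\sigma(s-s_0)/2}.
\]
Substitution into \eqref{eq:Ulow} gives $M\leq C\epsilon+CM^{1-\vartheta}\epsilon^\vartheta$, so $M\leq C\epsilon$ by Young's inequality. This proves \eqref{eq:stab} and $\E\leq C\epsilon e^{-\sigma(s-s_0)/2}$ on $[s_0,s_1)$. For small $\epsilon_0$ we get $\|U\|_{L^\infty}+\E\leq r/2$, and Lemma \ref{lem:local} forces $s_1=\infty$. Now \eqref{eq:Z} gives $|Z|\leq C\epsilon e^{-\omega(s-s_0)}$. The last assertion of Lemma \ref{lem:low} and \eqref{eq:q} then imply \eqref{eq:decay}.

Finally, consider a future directed causal geodesic with affine parameter $\lambda$ and tangent $\varepsilon e_\perp+\pi$, where $\pi$ is tangent to the slice and $|\pi|\leq\varepsilon$. The geodesic equation gives
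\[
\frac{d\varepsilon}{d\lambda}=-\K(\pi,\pi)-\varepsilon\,\pi(\ln N),\qquad \frac{ds}{d\lambda}=\frac{\varepsilon e^{-s}}{N}.
\]
Since $\K$ is positive definite and $|\bar\nabla\ln N|\leq Ce^{-s}\E$, we have $d\ln\varepsilon/ds\leq C\E$. The right side is integrable, so $\varepsilon$ is bounded. The slices are compact, so the geodesic reaches every value of $s$. Since $d\lambda/ds\geq e^s/C$, it is future complete.
\end{proof}

Part (i) also applies to any FLRW solution that converges to the same sink, for instance those of Lemma \ref{lem:basin} when \eqref{eq:range} holds. The convergence is exponential, so by \eqref{eq:q} a constant rescaling of the $x^i$ makes $U(s)\to0$. Because $\epsilon_0$ does not depend on $s_0$, the conclusions of (i) hold for all small inhomogeneous perturbations of such a solution on any sufficiently late slice.

\section{Cosmological Consequences}
\label{sec:model}

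\subsection{The Early-Time Universe: Power-Law Inflation}

In \cite{KGR}, inflation is described by an accelerating CP4 that is unstable in the phase plane, so that the universe can leave it. By Lemma \ref{lem:sink}, every such solution with $\rho_{\mathrm m}>0$ has $c_s^2<0$. Theorem \ref{thm:main}(ii) therefore applies to all of them: the homogeneous instability always comes with arbitrarily fast growth at short wavelengths.

Stable power-law acceleration is nevertheless possible for arbitrarily steep potentials. For radiation, $w=1/n$, we have $K=D$ and $c_s^2=1/n$, and \eqref{eq:region} becomes
\[
0<\gamma<\frac{d-2}{2d},\qquad \lambda_V^2<\frac{4}{(d-2)K}.
\]
The bound on $\lambda_V^2$ tends to the GR value $4/(d-2)$ as $\gamma\to0$, and it diverges as $K\to0$. These solutions are attractors, so they do not provide an exit from inflation.

\subsection{The Late-Time Universe: Dark Energy}

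The dark energy examples of \cite{KGR} have $w=0$ and $(d,\gamma)=(4,0.23)$, $(5,0.29)$ and $(6,0.32)$. Lemma \ref{lem:basin} confirms that they attract a large set of FLRW data. However, their values of $c_s^2$ are $-23/31$, $-29/34$ and $-4/5$. No other choice of $d$, $\gamma$ or $\lambda_V$ helps, since Lemma \ref{lem:sink} shows that $c_s^2\geq0$ requires $w>0$. Every accelerating scaling solution with dust is thus ill-posed in the sense of Theorem \ref{thm:main}(ii).

Sufficient fluid pressure removes the problem. For example, $d=4$, $w=3/10$, $\gamma=1/5$ and $\lambda_V^2=8$ give
\[
\A=\tfrac12,\qquad a\propto t^{4/3},\qquad \Omega_{\mathrm m}=\tfrac5{16},\qquad c_s^2=\tfrac2{11}.
\]
Both Theorem \ref{thm:flrw} and Theorem \ref{thm:main}(i) apply, and by \eqref{eq:decay} the local density parameter of a perturbed universe tends uniformly to $5/16$. This example shows that a sizeable matter fraction is compatible with stable acceleration. It is not a fit to observations.

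The value $c_s^2=1/3$, which is critical in \cite{RS,Speck,Oliynyk,BMO}, plays no role here. The reason is \eqref{eq:tilt}. Since the fluid keeps a fixed share of the energy, the momentum constraint forces its tilt to decay together with the spatial gradients.

\section{Conclusion}
\label{sec:conclusion}

We have shown that an accelerating scaling solution of KGR theory is nonlinearly future stable, without symmetry, when $c_s^2>0$, and that the Cauchy problem around it is ill-posed when $c_s^2<0$. The stable parameters form the explicit region \eqref{eq:region}. It excludes dust and the unstable inflationary points, but it allows steep potentials and a sizeable matter fraction.

For FLRW solutions in the range \eqref{eq:range}, with $\Lambda=0$ and a field rolling down its potential, a single threshold separates convergence to the attractor from a big crunch. For $\Lambda>0$ we found a de Sitter attractor for every $\lambda_V>0$. The borderline case $c_s^2=0$, where our symmetrizer degenerates, and inhomogeneous perturbations with $\Lambda\neq0$ remain open.

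\appendix

\section{Linear Stability of CP4}
\label{app:A}

At CP4 the Jacobian of \eqref{eq:XY} is
\[
J=\begin{pmatrix}\A-2+2\beta\A^2&1-\chi\A\\ 2Y(2\beta\A-1)&-2\chi Y\end{pmatrix}.
\]
Using $Q=\A$ we find
\begin{equation}\label{eq:trdet}
\operatorname{tr}J=3\A-2-2\alpha,\qquad \det J=-2Y\,\frac{dP}{d\A}.
\end{equation}
By \eqref{eq:friedmann}, $(1+w)\Omega_{\mathrm m}=\A-2\A^2/\bar\lambda^2$ at CP4. This relation and \eqref{eq:P} give
\begin{equation}\label{eq:identities}
D\bar\lambda^2(\alpha-\A)=2\A(1+w-\A),\qquad (1+w-\A)\,\Omega_{\mathrm m}=\frac{2\gamma}{d-2}\A(d-n\A).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:sink}]
Suppose $\A<2/n$, $\Omega_{\mathrm m}>0$ and $\alpha\geq1$. Then $\alpha>\A$, so \eqref{eq:identities} shows that $D$, $1+w-\A$ and $\gamma$ are nonzero and have the same sign. Since $\gamma<0$ implies $D>1$, that sign is positive. By \eqref{eq:cs}, $w>0$.

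Now assume only $\gamma>0$, $D>0$ and $\alpha\geq1$. On $0\leq\A\leq2/n$, equation \eqref{eq:P} is equivalent to $\bar\lambda^2=f(\A)$, where
\[
f(\A)=\frac{2\A(1+w-\A)}{D(\alpha-\A)},\qquad \frac{df}{d\A}=\frac{2\Upsilon}{D(\alpha-\A)^2},\qquad \Upsilon=\A^2-2\alpha\A+\alpha(1+w).
\]
If $\alpha\leq1+w$, then $\Upsilon=(\alpha-\A)^2+\alpha(1+w-\alpha)>0$. Otherwise $K>D$, so $w>1/n$ and $1+w>4/n\geq2\A$. In that case $\Upsilon=\A^2+\alpha(1+w-2\A)>0$.

At a root of $P$ we have $-dP/d\A=\Upsilon/[\A(1+w-\A)]>0$, so $\det J>0$. Also $\operatorname{tr}J<0$, because $\A<2/3$ and $\alpha\geq1$. Hence CP4 is a hyperbolic sink.

Since $f$ increases from $f(0)=0$, a root in $(0,2/n)$ exists exactly when $\bar\lambda^2<f(2/n)$. It is unique, and it has $\Omega_{\mathrm m}>0$ by \eqref{eq:identities}. This inequality is the last condition in \eqref{eq:region}. The first two are equivalent to $\gamma>0$, $D>0$ and $c_s^2>0$.
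\end{proof}

\section{Hyperbolic Reduction}
\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:local}]
In the trace-reversed form of \eqref{eq:einstein}, replace $R_{\mu\nu}$ by $R_{\mu\nu}-\nabla_{(\mu}\mathcal C_{\nu)}$. The second term in \eqref{eq:gauge} contains no derivatives of $g$, so the new principal part is $-\frac12g^{\kappa\lambda}\partial_\kappa\partial_\lambda g_{\mu\nu}$. In terms of $\mathsf p_\lambda=e_\lambda\tilde g$, these equations become
\begin{equation}\label{eq:wave}
\begin{gathered}
\partial_s\tilde g=\mathsf p_0,\qquad \tilde g^{ij}(\partial_s\mathsf p_j-e_j\mathsf p_0)=-\sigma\tilde g^{ij}\mathsf p_j,\\
-\tilde g^{00}\partial_s\mathsf p_0-2\tilde g^{0i}e_i\mathsf p_0-\tilde g^{ij}e_i\mathsf p_j=\text{l.o.t.},
\end{gathered}
\end{equation}
where l.o.t.\ denotes terms with no derivatives of $U$. This system is symmetric hyperbolic near $U=0$. It implies $(\partial_s+\sigma)(\mathsf p_i-e_i\tilde g)=0$, so the relation $\mathsf p_i=e_i\tilde g$ is preserved.

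With $\Pi^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, the fluid equations $\nabla^\mu\Theta_{\mu\nu}=0$ are
\[
\frac{u^\mu\partial_\mu m}{\alpha m}+\nabla_\mu u^\mu=-\frac{u^\mu\partial_\mu S}{m},\qquad
u^\mu\nabla_\mu u^\nu+c_s^2\,\frac{\Pi^{\mu\nu}\partial_\mu m}{\alpha m}=\frac{\Pi^{\mu\nu}\partial_\mu S}{m}.
\]
In general $\partial S$ contains second derivatives of $\phi$. In our gauge, $S$ depends only on $s$ and $\tilde g^{00}$, so $\partial S$ is of lower order.

The normalization of $u$ makes $\tilde u=au$ a smooth function of $(\tilde g,v)$. The vectors $\zeta_i=\partial\tilde u/\partial v^i$ form a basis of the orthogonal complement of $u$. Multiply the first fluid equation by $c_s^2$ and contract the second with $\zeta_i$. The result is the equivalent symmetric system
\begin{equation}\label{eq:euler}
\begin{gathered}
c_s^2\big(\tilde u^\mu e_\mu\theta+\zeta_j^\mu e_\mu v^j\big)=\text{l.o.t.},\\
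c_s^2\zeta_i^\mu e_\mu\theta+\tilde g(\zeta_i,\zeta_j)\,\tilde u^\mu e_\mu v^j=\text{l.o.t.}
\end{gathered}
\end{equation}
At $U=0$ the coefficient of $\partial_s$ is $\operatorname{diag}(c_s^2,1,\dots,1)$. It is invertible for $c_s^2\neq0$ and positive definite for $c_s^2>0$.

The lower order terms have no explicit dependence on $s$. Indeed, $\partial_0\ln a$ and $\partial_0\phi$ are constant multiples of $e^{\sigma s}$. Their derivatives, and also $a^2V$, $a^2V'$ and $a^2m_0e^{-2s}$, are constant multiples of $e^{2\sigma s}$. Since $\partial_\mu=e^{\sigma s}e_\mu$, a common exponential factor cancels from each equation. Solving \eqref{eq:wave} and \eqref{eq:euler} for $\partial_sU$ gives \eqref{eq:system} and \eqref{eq:acoustic}, with $\mathcal H$ the coefficient matrix of $\partial_s$. The background is a solution, so $\mathcal G(0)=0$.

For $c_s^2>0$, local existence, uniqueness and the continuation criterion are the standard results for quasilinear symmetric hyperbolic systems \cite[Ch.~16]{Taylor}. It remains to propagate the gauge. A solution of the reduced system satisfies $\nabla^\mu\Theta_{\mu\nu}=0$ and $\Box_g\phi-V'=-(\partial_0\phi)\,\mathcal C^0$. The Bianchi identity therefore gives
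\[
\Box_g\mathcal C_\nu+R_\nu{}^\mu\mathcal C_\mu=2(\partial_0\phi)(\partial_\nu\phi)\,\mathcal C^0 .
\]
For admissible data $\mathcal C$ vanishes initially. The Hamiltonian and momentum constraints then say that the normal components of $\nabla_{(\mu}\mathcal C_{\nu)}-\frac12g_{\mu\nu}\nabla_\lambda\mathcal C^\lambda$ vanish initially, so the normal derivative of $\mathcal C$ does too. Uniqueness for linear wave equations gives $\mathcal C\equiv0$. Hence both equations in \eqref{eq:kgr} hold.
\end{proof}

\end{document}
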